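\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\overline{\mathcal H}}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\hW}{\widehat W}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ot}{\otimes}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\End}{\operatorname{End}}
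\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\md}{\textrm{-mod}}

\title{Elliptic Schur--Weyl duality for quantum $D$-modules on $SL_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the image of Jordan's functor from quantum $D$-modules on $SL_N$ to representations of the double affine Hecke algebra on $n$ strands, for all $n$ and $N$ and for every quantum parameter which is not a root of unity. The functor is an equivalence from one central block of the strongly equivariant modules onto the modules over an explicit quotient of the double affine Hecke algebra. This quotient is a product of $(N/d)^2$ simple algebras, where $d=\gcd(n,N)$, each Morita equivalent to the smash product of a quantum torus with $S_d$. As a consequence we prove the generalized Springer decomposition for $SL_N$ conjectured by Gunningham, Jordan and Vazirani.
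\end{abstract}
\maketitle

\section{Introduction}

Fix $N\geq 1$, and write $V$ for the $N$-dimensional representation of the quantum group of $SL_N$. In \cite{J}, Jordan shows that for any quantum $D$-module $M$, the space
$$F_n(M)=(V^{\ot n}\ot M)^{\inv}$$
is a representation of the double affine Hecke algebra (DAHA) on $n$ strands. His theorem quantizes a construction of Calaque, Enriquez and Etingof \cite{CEE}. It does not say which representations arise, or how much of $M$ can be recovered from $F_n(M)$.

These questions were taken up by Gunningham, Jordan and Vazirani \cite{GJV1}, \cite{GJV2}, for strongly equivariant modules and a generic quantum parameter. The action on $F_n(M)$ factors through the skein algebra of the torus with $n$ marked points, and they show that this algebra controls a direct summand of the category. They prove that the map from the DAHA to the skein algebra is bijective when $n=N$ and surjective when $N$ divides $n$, and they describe the whole category for $SL_2$. For general $N$ they conjecture a decomposition of the category into blocks attached to the groups $SL_d$ with $d\mid N$ \cite[Conjecture 1.11]{GJV2}. This is the $SL_N$ case of their quantum generalized Springer correspondence \cite[Conjecture 1.10]{GJV1}. Their results identify the block on which the centre acts trivially, but for $N>2$ they do not identify the other blocks.

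In this paper we treat all $n$ and $N$, and all parameters which are not roots of unity. We prove that the DAHA always surjects onto the skein algebra, and we give generators for the kernel. Thus $F_n$ is an equivalence from a block of quantum $D$-modules onto the representations of the DAHA which satisfy explicit relations. We then determine this category, and deduce the conjecture for $SL_N$. The main step is to show that a certain quotient of Cherednik's $GL_n$ DAHA is a simple algebra. Once this is known, two Morita equivalences, $(n,N)\mapsto(n-N,N)$ and $(n,N)\mapsto(n,N-n)$, run the Euclidean algorithm until the DAHA becomes a smash product.

Several ideas come from earlier work. For rational Cherednik algebras, the analogous simple quotients and their relation to equivariant $D$-modules are studied in \cite{CEE} and by Etingof, Gorsky and Losev \cite{EGL}; the classical block decomposition is due to Gunningham \cite{G}. The use of multisegments to study DAHA modules goes back to Cherednik and Suzuki \cite{Su}, and is central in \cite{GJV2}, where the first of our two Morita equivalences appears for generic parameter. The device of absorbing a closed curve into a braid by sliding it around the torus is due to Morton and Samuelson \cite{MS}. They use it for the HOMFLYPT skein algebra, which for generic parameters is the whole DAHA \cite{BCMN}. The shift isomorphism is well known \cite{Ma}, \cite{GJV1}; we include a proof because our parameters are specialized. We do not treat other groups, for which \cite[Conjecture 1.10]{GJV1} is not addressed here.

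The paper is organized as follows. Section \ref{prelim} fixes conventions and states the results that we quote. Section \ref{results} contains the main theorems. In Section \ref{simple} we study the simple quotient of the DAHA, and in Section \ref{loops} we compare it with the skein algebra. Section \ref{shift} treats the shift isomorphism, and Section \ref{euclid} completes the proofs.

\section{Preliminaries}\label{prelim}

Throughout, $v\in\CC^\times$ is not a root of unity. Given $n\geq1$ and $N\geq 0$, we put
$$\kappa=v^2,\quad q=\kappa^n,\quad t=\kappa^N,\qquad d=\gcd(n,N),\quad a=N/d,\quad b=n/d,\quad \xi=\kappa^d.$$
Thus $t=\xi^a$ and $q=\xi^b$ with $a,b$ coprime. The parameters called $q$ and $t$ in \cite{J} are our $v$ and $v^N$.

\subsection{The Elliptic Braid Group and the DAHA}
Let $B_n^{Ell}$ be the braid group of $n$ points on the torus $T^2$, placed along the diagonal. It is generated by the half twists $\sigma_1,\dots,\sigma_{n-1}$ and the braids $\sX_i,\sY_i$ which carry the $i$th point around the horizontal and vertical cycles. As in \cite{J}, the directions are such that $\sigma_i\sX_i\sigma_i=\sX_{i+1}$ and $\sigma_i\sY_i\sigma_i=\sY_{i+1}$.

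Let $\pi$ slide every point one step along the diagonal. Reading indices modulo $n$, the group is also generated by the extended affine braid group $\langle\sigma_i,\pi\rangle$ and the commuting elements $\sY_i$, with cross relations
$$\pi\sY_i\pi^{-1}=\sY_{i+1},\qquad \sigma_i\sY_i\sigma_i=\sY_{i+1},\qquad \sigma_i\sY_j=\sY_j\sigma_i\quad(j\neq i,i+1);$$
see \cite{Che}, \cite{JV}. Total homology class grades it by $H_1(T^2)=\ZZ^2$, where we use the basis $\deg\pi=(1,0)$, $\deg\sY_i=(0,1)$.

\begin{defn}
The algebra $\cH_{n,N}$ is the quotient of $\CC B_n^{Ell}$ by the relations $(\sigma_i-v^{N-1})(\sigma_i+v^{-N-1})=0$. In it we set
$$T_i=v^{N+1}\sigma_i,\qquad X_i=v^{2i-N-1}\sX_i,\qquad Y_i=v^{2i-N-1}\sY_i\qquad(i\in\ZZ).$$
\end{defn}

This is the DAHA of \cite{J}. We have $(T_i-t)(T_i+1)=0$. For $m\leq n$, let $e_m^+$ and $e_m^-$ be the idempotents in the algebra generated by $T_1,\dots,T_{m-1}$ on which these generators act by $t$ and by $-1$.

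\begin{defn}
The symmetric polynomials $f_k(Y)$ in $Y_1,\dots,Y_n$ are the coefficients of the unique series $F(z)=\sum_{k\geq0}(-z)^kf_k(Y)$ with $f_0=1$ and
\begin{equation}\label{Fdef}
F(z)\prod_{i=1}^n(1-tY_iz)=F(qz)\prod_{i=1}^n(1-Y_iz).
\end{equation}
Define $f_k(X)$ in the same way. Let $\bH_{n,N}$ be the quotient of $\cH_{n,N}$ by the ideal generated by the $f_k(Y)$ with $k>N$.
\end{defn}

Explicitly, $\log F(z)=-\sum_{r\geq1}\frac{1-t^r}{1-q^r}(Y_1^r+\dots+Y_n^r)\frac{z^r}{r}$. In particular $\bH_{n,0}=\cH_{n,0}$.

\subsection{Cherednik's form of the DAHA}
Any $\ZZ^2$-graded algebra has a twisted product $h*h'=\kappa^{\alpha_1\alpha_2'}hh'$, where $\alpha=\deg h$ and $\alpha'=\deg h'$. Twisting does not change homogeneous ideals, idempotents of degree zero, or graded isomorphisms. It turns $\cH_{n,N}$ into Cherednik's $GL_n$ DAHA $\HH=\HH_n(q,t)$, in which
$$Y_{i+n}=qY_i,\qquad \pi Y_i\pi^{-1}=Y_{i+1},\qquad T_iY_iT_i=tY_{i+1}.$$

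We recall some standard facts from \cite{Che}. Let $\Gamma=\CC[Y_1^{\pm1},\dots,Y_n^{\pm1}]$. Let $\hW=\ZZ^n\rtimes S_n$ be the group of bijections $w$ of $\ZZ$ with $w(i+n)=w(i)+n$. It acts on $\Gamma$ by $w(Y_i)=Y_{w(i)}$, and the translation $\tau^\lambda=\prod\tau_i^{\lambda_i}$ multiplies $Y_i$ by $q^{\lambda_i}$. The elements $T_w$, $w\in\hW$, form a basis of $\HH$ over $\Gamma$ on either side. There is an embedding $\HH\subset\CC(Y)\rtimes\hW$ in which $\pi$ is the shift $i\mapsto i+1$ and
\begin{equation}\label{DL}
T_i=\frac{(t-1)Y_{i+1}}{Y_{i+1}-Y_i}+\frac{Y_{i+1}-tY_i}{Y_{i+1}-Y_i}\,s_i .
\end{equation}
The intertwiners $\phi_i=(Y_{i+1}-tY_i)s_i$ lie in $\HH$. Multiplying them and $\pi^{\pm1}$ along a reduced word gives elements $\phi_w$ with $\phi_wg=w(g)\phi_w$ for $g\in\Gamma$. Up to a nonzero constant,
\begin{equation}\label{Theta}
\phi_{w^{-1}}\phi_w=\Theta_w:=\prod_{(i,j)}(Y_j-tY_i)(Y_i-tY_j).
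\end{equation}
The product runs over the inversions of $w$: the pairs $i<j$ with $w(i)>w(j)$, taken modulo simultaneous shift by $n$.

\begin{lemma}\label{noeth}
The algebra $\HH$ is left Noetherian.
\end{lemma}
\begin{proof}
Filter $\HH$ by the length of $w$. In $\operatorname{gr}\HH$ we have $T_wg=w(g)T_w$, while $T_wT_{w'}$ is $T_{ww'}$ if lengths add and is zero otherwise. The elements $T_{\tau^\lambda}$ with $\lambda\in\{0,1\}^n$ or $\lambda=(-1,\dots,-1)$ therefore commute. With $\Gamma$ they generate a quotient $E$ of an iterated skew polynomial ring, so $E$ is Noetherian.

For $u\in S_n$, the length of $\tau^\mu u$ is $\sum_{i<j}|\mu_i-\mu_j-\epsilon_{ij}|$, where $\epsilon_{ij}\in\{0,1\}$ depends only on $u$. Suppose that two successive values among the $\mu_i$ differ by at least $2$, and let $\lambda$ be the indicator of the entries above this gap. Then $T_{\tau^\mu u}=T_{\tau^\lambda}T_{\tau^{\mu-\lambda}u}$. Hence $\operatorname{gr}\HH$ is generated as a left $E$-module by the finitely many $T_{\tau^\mu u}$ with $0\leq\mu_i<n$.
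\end{proof}

\subsection{Weights}
Assume $N\geq1$, and let $\Bbbk\supset\CC$ be an algebraically closed field. A \emph{weight module} is an $\HH\ot\Bbbk$-module $M$ on which $\Gamma$ acts locally finitely. We regard its weights as infinite words $y=(y_i)_{i\in\ZZ}$ with letters in $\Bbbk^\times$ and $y_{i+n}=qy_i$. Write $M_y$ for the generalized eigenspace.

The element $\phi_w$ maps $M_y$ to $M_{wy}$, where $(wy)_{w(i)}=y_i$. By \eqref{Theta}, $wy$ is a weight whenever $\Theta_wM_y\neq0$. In particular, the set of weights is stable under shifts, and under any $w$ which preserves the order of every pair of letters with ratio $t$.

Let $\dot H_m$ be the affine Hecke algebra generated by $T_1,\dots,T_{m-1}$ and $Y_1^{\pm1},\dots,Y_m^{\pm1}$. A \emph{segment} with \emph{end} $u$ is a word $(ut^{l-1},\dots,ut,u)$, or the one-dimensional $\dot H_l$-module of that weight, on which each $T_i$ acts by $-1$. We use two standard results, valid because $t$ is not a root of unity.

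\begin{thm}[\cite{Z}, \cite{Ro}; see also \cite{CP}]\label{zel}
Each simple $\dot H_m$-module $L$ determines a multiset of segments with the following property. List the segments in any order such that no end is a positive power of $t$ times a later end. Then $L$ is a quotient of the module induced from their outer tensor product. Moreover, a module induced from segments with a common end is simple, and every shuffle of those segments is one of its weights.
\end{thm}

\begin{thm}[\cite{Ka}]\label{kato}
Let $L$ be an $\dot H_m$-module with weight $(y_1,\dots,y_m)$. If $y_j\neq ty_i$ for all $i<j$, then $e_m^-L\neq0$. If $y_i\neq ty_j$ for all $i<j$, then $e_m^+L\neq0$.
\end{thm}

\subsection{Quantum $D$-modules and skeins}
Let $U=U_{v^N}(\mathfrak{sl}_N)$. Give its finite dimensional modules of type 1 the standard ribbon structure, with twist $v^{N(\lambda,\lambda+2\rho)}$ on $V_\lambda$. The braiding on $V\ot V$ satisfies the quadratic relation of $\sigma_i$, and $e_m^-$ projects $V^{\ot m}$ onto $\Lambda^mV$.

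Let $\cC$ be the skein category of $T^2$ for this ribbon category. Its morphisms are spanned by coloured ribbon graphs in $T^2\times[0,1]$, modulo the relations which hold in a ball. Every object is isomorphic to a $U$-module placed in a fixed disk. The central character of that module gives a decomposition $\cC=\bigoplus_{r\in\ZZ/N}\cC_r$ with $V\in\cC_1$, and morphisms are graded by $H_1(T^2;\ZZ/N)$. Put
$$\cS_{n,N}=\End_\cC(V^{\ot n}).$$
For $n=0$ this is the $SL_N$ skein algebra of the torus. Giving braids the translation invariant framing defines a homomorphism
$$\psi:\cH_{n,N}\to\cS_{n,N}.$$

Let $\cM$ be the category of strongly equivariant quantum $D$-modules on $SL_N$, in the sense of \cite{BBJ2}, \cite{GJV1}. We use it only through the following description.

\begin{thm}[\cite{BBJ2}, \cite{Co}, \cite{GJS}; see \cite{GJV1}, \cite{GJV2}]\label{skein}
The assignment $M\mapsto\big(W\mapsto(W\ot M)^{\inv}\big)$ is an equivalence from $\cM$ to the category of linear functors from $\cC$ to vector spaces. The action of $B_n^{Ell}$ on $F_n(M)$ constructed in \cite{J} is the action through $\psi$.
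\end{thm}

Other framing conventions multiply all the $\sX_i$, or all the $\sY_i$, by a constant; we always use the convention above. Write $\cM=\bigoplus_r\cM_r$ for the decomposition corresponding to that of $\cC$. Then $F_n$ vanishes on $\cM_r$ unless $r\equiv n$.

\section{Statement of Results}\label{results}

Our first theorem identifies the image of $F_n$. Recall that $v$ is any nonzero complex number which is not a root of unity.

\begin{thm}\label{mainA}
Let $n,N\geq1$. The map $\psi:\cH_{n,N}\to\cS_{n,N}$ is surjective, and its kernel $\mathcal I_{n,N}$ is generated by
$$f_N(X)-1,\qquad f_N(Y)-1,\qquad f_k(Y)\quad(k>N).$$
If $n>N$, the last family may be replaced by the single element $e^-_{N+1}$. The functor $F_n$ is an equivalence
$$\cM_n\simeq(\cH_{n,N}/\mathcal I_{n,N})\md.$$
\end{thm}

To describe this category, let $\cD_d$ be the quantum torus generated by commuting invertible elements $\tau_1,\dots,\tau_d$ and commuting invertible elements $Y_1,\dots,Y_d$, with relations
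$$\tau_iY_j=\kappa^{d\delta_{ij}-1}Y_j\tau_i,\qquad \tau_1\cdots\tau_d=Y_1\cdots Y_d=1.$$
The group $S_d$ acts by permuting indices.

\begin{thm}\label{mainB}
Let $d=\gcd(n,N)$. The algebra $\cH_{n,N}/\mathcal I_{n,N}$ is a product of $(N/d)^2$ simple algebras, each Morita equivalent to $\cD_d\rtimes S_d$.
\end{thm}

Summing over the blocks proves \cite[Conjecture 1.11]{GJV2}. The conjecture does not specify the quantum parameters of the smaller skein algebras; they must be read as below, with the same $v$ throughout.

\begin{corollary}\label{springer}
Let $\varphi$ be Euler's function, and let $\cS_{0,d}$ be the skein algebra of the torus for $U_{v^d}(\mathfrak{sl}_d)$. There is an equivalence
$$\cM\simeq\bigoplus_{a\mid N}\big(\cS_{0,N/a}\md\big)^{\oplus a^2\varphi(a)}.$$
\end{corollary}

The proof also gives a statement about Cherednik's algebra alone.

\begin{corollary}\label{cher}
For $n,N\geq1$, the quotient of $\HH_n(\kappa^n,\kappa^N)$ by the $f_k(Y)$ with $k>N$ is simple, and is Morita equivalent to $\HH_d(\kappa^d,1)$. In particular, its Morita class is symmetric in $n$ and $N$.
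\end{corollary}

\begin{example}
If $n=N$, then $F(z)=\prod(1-Y_iz)$, and the kernel is generated by $\prod\sX_i-1$ and $\prod\sY_i-1$. This is the isomorphism of \cite{GJV2}. If $(n,N)=(1,2)$, then $F(z)=(1-Y_1z)(1-\kappa Y_1z)$, and we obtain $\cS_{1,2}=\CC[\sX_1,\sY_1]/(\sX_1^2-1,\sY_1^2-1)$. More generally, if $n$ and $N$ are coprime, then $\cM_n$ is semisimple with $N^2$ simple objects, and $F_n$ takes these to pairwise non-isomorphic simple finite dimensional representations.
\end{example}

\begin{rem}
Some hypothesis on $v$ is needed. Take $v=1$, $n=1$ and $N\geq3$. Then $\cS_{1,N}$ acts on $V$ for each pair of diagonal holonomies. A braid acts on the first coordinate line through the first entries of the two matrices alone, whereas a closed loop acts by a trace. So $\psi$ is not surjective.
\end{rem}

\section{The Simple Quotient}\label{simple}

In this section $N\geq1$ and $\HH=\HH_n(q,t)$. Call a two-sided ideal of $\HH$ \emph{restricted} if it contains $f_k(Y)$ for all $k>N$, or if $n>N$ and it contains $e^-_{N+1}$. We will show that there is at most one proper restricted ideal. Its existence will be proved in Section \ref{euclid}.

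\subsection{Layered weights}
The \emph{class} of a letter is its coset modulo $\xi^\ZZ$.

\begin{defn}
A weight $y$ is \emph{layered} if it is a concatenation $\cdots B_{-1}B_0B_1\cdots$, with $B_0\cdots B_{b-1}=(y_1,\dots,y_n)$, of the following form. There are $z_1,\dots,z_s$ in distinct classes, and integers $p_c(m,j)\geq0$ for $m\in\ZZ/b$ and $j\geq0$, such that $B_m=B_m^1\cdots B_m^s$. The word $B_m^c$ lists the letters $z_c\xi^mt^j$, with multiplicity $p_c(m,j)$, in order of decreasing $j$.
\end{defn}

\begin{lemma}\label{layered}
Every nonzero weight module $M$ has a layered weight.
\end{lemma}
\begin{proof}
Choose $z_1,\dots,z_s$ in distinct classes so that, for some weight, each of $y_1,\dots,y_n$ has the form $z_c\xi^m$ with $m\geq0$. Among all such weights take one for which the sum of these $n$ exponents is least. Let $L$ be a simple $\dot H_n$-subquotient of $M$ having this weight.

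All weights of $L$ have the same exponent sum. The last letter of each has exponent less than $b$, since otherwise the shifted weight $(y_n/q,y_1,\dots,y_{n-1})$ would contradict minimality.

Apply Theorem \ref{zel} to $L$, ordering the segments by their ends $z_c\xi^m$, lexicographically in $(m,c)$. Their concatenation is a weight of $L$, so the last end has $m<b$. Hence all ends have $0\leq m<b$. The segments with end $z_c\xi^m$ induce a simple module $L_m^c$, which has a weight of the form $B_m^c$. By Frobenius reciprocity the outer tensor product of the $L_m^c$ embeds in $L$. So $B_0\cdots B_{b-1}$ is a weight of $L$.
\end{proof}

\begin{lemma}\label{periodic}
If $M$ is killed by a restricted ideal, then for every layered weight of $M$ the numbers $p_c(m,j)$ are independent of $m$.
\end{lemma}
\begin{proof}
Since $a$ and $b$ are coprime, it is enough to prove that $p_c(m+a,j)=p_c(m,j)$.

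Suppose first that the $f_k(Y)$ with $k>N$ kill $M$. Then $F(z)$ specializes to a polynomial at any weight $y$. Let $\mu(u)$ be the order of vanishing of this polynomial at $1/u$. By \eqref{Fdef},
$$\mu(u)-\mu(u/q)=\#\{1\leq i\leq n: y_i=u\}-\#\{1\leq i\leq n: ty_i=u\}.$$
Summing over $u,u/q,u/q^2,\dots$ gives
$$\#\{i\geq1:y_i=u\}-\#\{i\geq1:ty_i=u\}=\mu(u)\geq0.$$
Shifts of weights are weights. So wherever we cut the word $y$, any letter $tu$ occurs at least as often as $u$ to the right of the cut.

Now let $y$ be layered. Take $u=z_c\xi^mt^r$, and cut $B_m^c$ just before its letters with $j\leq r$. We obtain
$$\sum_{j\leq r}p_c\big(m+(r+1-j)a,\,j\big)\ \geq\ \sum_{j\leq r}p_c\big(m+(r-j)a,\,j\big).$$
The two sides have the same sum over $m\in\ZZ/b$, so equality holds for every $m$. Induction on $r$ gives $p_c(m+a,r)=p_c(m,r)$.

Suppose instead that $n>N$, so that $a<b$, and that $e^-_{N+1}M=0$. Let $n_c$ be the number of letters of class $c$ among $y_1,\dots,y_n$. For $m\in\ZZ$ and $r\geq-1$, form a word $u_c(m,r)$ as follows: take the letters of $B_m^c$ with $j\leq r$, then $B^c_{m+1}\cdots B^c_{m+a-1}$, and then the letters of $B^c_{m+a}$ with $j>r$. Let $l_c(m,r)\leq n_c$ be its length.

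No letter of $u_c(m,r)$ is $t$ times an earlier one. Indeed, two letters with ratio $t$ lie either in one block, where $j$ decreases, or in the first and last blocks, where the ratio of a later letter to an earlier one is $t^e$ with $e\geq2$. The letters of $u_c(m,r)$ are consecutive among the letters of class $c$, and different classes may be moved freely past one another. So for any choice of pairs $(m_c,r_c)$, the module $M$ has a weight beginning with $u_1(m_1,r_1)\cdots u_s(m_s,r_s)$. By Theorem \ref{kato} and $e^-_{N+1}M=0$,
$$\sum_c l_c(m_c,r_c)\leq N .$$
For each $r$, the average of $l_c(m,r)$ over $m\in\ZZ/b$ is $an_c/b$, and $\sum_c an_c/b=N$. Hence $l_c(m,r)=an_c/b$ for all $c,m,r$. Finally,
$$p_c(m,r)-p_c(m+a,r)=l_c(m,r)-l_c(m,r-1)=0.\qedhere$$
\end{proof}

\subsection{Density of the weights}
Let $Z$ be the $d$-dimensional variety of words $y$ with $y_{i+d}=\xi y_i$ for all $i$. It has coordinates $y_1,\dots,y_d$.

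\begin{prop}\label{dense}
Let $M\neq0$ be a weight module killed by a restricted ideal. Then the weights of $M$ which lie in $Z$ are Zariski dense in $Z$.
\end{prop}
\begin{proof}
By Lemmas \ref{layered} and \ref{periodic}, $M$ has a layered weight $y$ with $B_{m+1}=\xi B_m$. Each block has length $d$, so $y\in Z$. Among $y_1,\dots,y_d$, equal letters are adjacent; and if $i<j\leq d$ and $y_i,y_j$ are in one class, then $y_i/y_j=t^e$ with $e\geq0$.

Choose integers $m_1,\dots,m_d$ with $m_{i+1}-m_i\geq a$, and define $w\in\hW$ by
$$w(i+ld)=i+(l+m_i)d\qquad(1\leq i\leq d,\ l\in\ZZ).$$
Then $wy$ is the point of $Z$ with coordinates $\xi^{-m_i}y_i$. These points are dense in $Z$, so it suffices to prove that $\Theta_wM_y\neq0$.

The inversions of $w$ are the pairs $(j+ld,\ i+l'd)$ with $i<j$ and $0<l'-l\leq m_j-m_i$. The ratio of the corresponding letters is $(y_i/y_j)\xi^{l'-l}$. It equals $t^{\pm1}$ only when $y_i=y_j$ and $l'=l+a$. Put $x_{i,l}=Y_{i+ld}/y_{i+ld}-1$, which depends on $l$ only modulo $b$. Then $\Theta_w=g'g$, where $g'(y)\neq0$ and
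$$g=\prod_{l\in\ZZ/b}\ \prod_{\substack{i<j\leq d\\ y_i=y_j}}(x_{i,l+a}-x_{j,l}).$$
We must show that $gM_y\neq0$.

Let $W_y\subset S_n$ be the Young subgroup which permutes equal letters inside each of $B_0,\dots,B_{b-1}$, and let $w_0$ be its longest element. The degree of $g$ is $\ell(w_0)$. For $s_k\in W_y$, the element $T_k$ preserves $M_y$, and \eqref{DL} gives
$$hT_k=T_k\,s_k(h)+(t-1)\,Y_{k+1}\frac{h-s_k(h)}{Y_{k+1}-Y_k}\qquad(h\in\Gamma\ot\Bbbk).$$
The first term preserves the order of vanishing of $h$ at $x=0$. The second lowers it by at most one, and to leading order it is $t-1$ times a divided difference in the variables $x$. Let $\eta\in M_y$ be an eigenvector, so that all $x_{i,l}$ kill $\eta$. When we move $g$ through $T_{w_0}$ and apply the result to $\eta$, only the term with $\ell(w_0)$ divided differences survives. Hence
$$gT_{w_0}\eta=\pm(t-1)^{\ell(w_0)}\,\gamma\,\eta,\qquad\text{where}\quad \sum_{\omega\in W_y}\operatorname{sgn}(\omega)\,\omega(g)=\gamma\,\Delta$$
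and $\Delta$ is the product of the Vandermonde determinants for $W_y$.

The constant $\gamma$ is a product over the runs of equal letters in $B_0$. Consider one run, numbered $1,\dots,p$, and substitute $x_{i,l}=u_i$ for all $l$, with the $u_i$ distinct. The term indexed by $(\omega_l)\in S_p^{\,b}$ becomes
$$\prod_l\Big(\operatorname{sgn}(\omega_l)\prod_{i<j}\big(u_{\omega_{l+a}(i)}-u_{\omega_l(j)}\big)\Big).$$
It vanishes unless $\omega_l^{-1}\omega_{l+a}(i)\leq i$ for all $i$ and $l$. This forces $\omega_{l+a}=\omega_l$, so all the $\omega_l$ are equal. Each of the $p!$ remaining terms is $\prod_{i<j}(u_i-u_j)^b$. The run therefore contributes $p!$ to $\gamma$, and $\gamma\neq0$.
\end{proof}

\subsection{The generic module}
Let $\fp\subset\Gamma$ be the ideal of $Z$. It is generated by the elements $Y_{i+N}-tY_i$, because $d$ is an integer combination of $n$ and $N$. Let $R=\Gamma_\fp$, let $K$ be its residue field, and let $y^0$ be the tautological $K$-point of $Z$. The letters of $y^0$ are distinct, and $y^0_j=ty^0_i$ exactly when $j=i+N$.

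Following \cite{GMV}, call $w\in\hW$ \emph{stable} if $w(i)<w(i+N)$ for all $i$. By \eqref{Theta}, $w$ is stable if and only if $\Theta_w$ is a unit of $R$.

\begin{thm}\label{simplethm}
The algebra $\HH$ has at most one proper restricted ideal $J$. If it exists, then $J$ is maximal, and it is the annihilator of a simple $\HH\ot K$-module $\cL$ having $y^0$ as a weight. It does not contain $e^+_n$, nor $e_m^-$ for $m\leq\min(n,N)$.
\end{thm}
\begin{proof}
Let $J$ be any proper restricted ideal.

\emph{Step 1: $J\cap\Gamma\subset\fp$.} Let $\mathfrak q$ be a prime of $\Gamma$ minimal over $J\cap\Gamma$. Then $(\HH/J)\ot_\Gamma\Gamma_{\mathfrak q}$ is nonzero, and is killed on the right by a power of $\mathfrak q$. So $(\HH/J)\ot_\Gamma\Bbbk\neq0$, where $\Bbbk$ is an algebraic closure of the residue field at $\mathfrak q$. This is a weight module killed by $J$. Elements of $J\cap\Gamma$ vanish on its weights, and hence on $Z$ by Proposition \ref{dense}.

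\emph{Step 2: $J\ot_\Gamma R$ is independent of $J$.} Since the letters of $y^0$ are distinct, the $\phi_w$ are related to the $T_w$ by a triangular matrix with diagonal entries invertible in $R$. They therefore form a basis of the right $R$-module $\HH\ot_\Gamma R$. They are eigenvectors for the left action of $\Gamma$, with eigenvalues which are distinct modulo $\fp$. Hence
$$J\ot_\Gamma R=\bigoplus_w\phi_w\fa_w$$
for some ideals $\fa_w\subset R$. Left multiplication by intertwiners gives
\begin{equation}\label{ideals}
\Theta_w\fa_w\subset\fa_1\subset\fa_w .
\end{equation}
By Step 1, $\fa_1\neq R$.

We claim that $\fa_w=R$ if $w$ is not stable. Suppose $\fa_w\neq R$. Then $(\HH/J)\ot_\Gamma\overline K$ has an eigenvector of weight $y=wy^0$. Let $M$ be a simple quotient of the submodule it generates, and let $\eta$ be its image. We have $M=\sum_u\overline K\phi_u\eta$, and the weights $uy$ are distinct. By Proposition \ref{dense}, there is $u$ with $\phi_u\eta\neq0$ and $uy\in Z$. As $\phi_u\eta$ also generates $M$, we get $\phi_{u^{-1}}\phi_u\eta\neq0$. So $u$ preserves the order of every pair of letters with ratio $t$. In the word $uy\in Z$, each letter $z$ comes before $tz$. The same is then true in $y$, which says that $w$ is stable. This proves the claim.

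Next we show that $Y_{i+N}-tY_i\in\fa_1$ for every $i$. If $b=1$ this element is zero. If $b\geq2$, choose distinct real numbers $h_j$, with $h_{j+n}=h_j+n$, such that $h_{j+N}<h_j$ exactly when $j\equiv i$ modulo $n$. This is possible because $j\mapsto j+N$ has cycles of length $b$ on $\ZZ/n$, and the only constraint on the $b$ increments along a cycle is that their sum be $bN$. Let $w\in\hW$ order the integers in the same way as $h$. Then $w$ is not stable, and $\Theta_w$ is a unit of $R$ times $Y_{i+N}-tY_i$. The claim and \eqref{ideals} give the assertion.

Thus $\fa_1=\fp R$. By \eqref{ideals}, $\fa_w=\fp R$ for all stable $w$. We conclude that
$$\cL:=(\HH/J)\ot_\Gamma R=\bigoplus_{w\text{ stable}}\phi_wK$$
is independent of $J$. It is a simple $\HH\ot K$-module, since its weights are distinct and each $\phi_w$ in the sum generates it.

\emph{Step 3: $J$ is maximal.} Suppose $J\subsetneq J'\subsetneq\HH$. The ideal $J'$ is restricted, so $(J'/J)\ot_\Gamma R=0$ by Step 2. By Lemma \ref{noeth}, $J'/J$ is generated as a left module by finitely many elements. Each of them is killed on the right by an element of $\Gamma\setminus\fp$, and the product of these elements kills $J'/J$. But the right annihilator of $J'/J$ is a proper two-sided ideal containing $J$. This contradicts Step 1.

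It follows that $J$ is the annihilator of $\cL$, and so is unique. The last assertion is Theorem \ref{kato} applied to the weight $y^0$.
\end{proof}

\section{Relations for closed loops}\label{loops}

We now express all skeins in terms of braids. Let $\ell_k\in\cS_{n,N}$ be the identity braid together with a closed loop coloured by $\Lambda^kV$. The loop is parallel to the paths of the $\sY_i$, and passes between the last point and the first. Thus $\ell_N=1$, and $\ell_k=0$ for $k>N$. The next formula is an $SL_N$ version of identities of Morton and Samuelson \cite{Mo}, \cite{MS}.

\begin{prop}\label{loopformula}
We have $\psi(f_k(Y))=\ell_k$ for all $k$. Likewise, $\psi(f_k(X))$ is the corresponding horizontal loop. In particular, $\psi(f_N(X))=\psi(f_N(Y))=1$.
\end{prop}
\begin{proof}
For $i\in\ZZ/n$, let $\ell_k^{(i)}$ be the same loop placed between the points $i$ and $i+1$, and put $F^{(i)}(z)=\sum_k(-z)^k\ell^{(i)}_k$. We claim that
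\begin{equation}\label{onestep}
F^{(i)}(\kappa z)\,(1-v^{1-N}\sY_iz)=F^{(i-1)}(z)\,(1-tv^{1-N}\sY_iz).
\end{equation}
This is an identity in an annulus with one marked point. The skein algebra in question is $\Hom_U(V,V\ot A)$, where $A$ is the reflection equation algebra \cite{BBJ1}. Threading a strand coloured $V_\lambda$ through the hole evaluates $A$ on $V_\lambda$ by means of the canonical map $A\to U$. That map is injective, and the $V_\lambda$ separate the points of $U$ \cite{VY}. So it is enough to check \eqref{onestep} on each summand $V_{\lambda+\epsilon_j}$ of $V_\lambda\ot V$.

Put $u_m=v^{2N(\epsilon_m,\lambda+\rho)}$. By the Hopf link formula, the inner series $F^{(i-1)}(z)$ acts by $\prod_m(1-u_mz)$. Replacing $\lambda$ by $\lambda+\epsilon_j$ multiplies $u_m$ by $\kappa^{-1}t^{\delta_{mj}}$, so $F^{(i)}(\kappa z)$ acts by $(1-tu_jz)\prod_{m\neq j}(1-u_mz)$. With our framing, $\sY_i$ is the twist on $V_\lambda\ot V$ divided by the twist on $V_\lambda$, so it acts by $v^{N-1}u_j$. This proves \eqref{onestep}.

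Substitute $\kappa^{i-1}z$ for $z$ in \eqref{onestep}, and note that $v^{1-N}\kappa^{i-1}\sY_i=Y_i$. Combining the identities for $i=1,\dots,n$ shows that $F^{(0)}=F^{(n)}$ satisfies \eqref{Fdef}. The argument for $X$ is the same.
\end{proof}

\begin{prop}\label{onto}
The map $\psi$ is surjective.
\end{prop}
\begin{proof}
We draw diagrams on $T^2$, with coordinates $(x,y)$. Move the upper endpoints slightly in the $x$-direction, so that the identity is drawn as $n$ short arcs. A \emph{forward diagram} is a diagram of $V$-coloured oriented arcs and closed curves along which $x$ is strictly increasing. Changes of framing only contribute nonzero scalars.

We first show that forward diagrams span $\cS_{n,N}$. Put a ribbon graph in general position with respect to $x$. Regard a backward strand as a forward strand with the dual colour, and a turning point as a coupon. Every simple $U$-module is a summand of a tensor power of $V$. So we may assume that all strands are forward and coloured by $V$, and that each coupon, read in the $x$-direction, is a map $V^{\ot k}\to V^{\ot l}$ with $k\equiv l$ modulo $N$.

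The sum of $l-k$ over all coupons is zero, since $n$ strands begin and $n$ strands end at the boundary. We can therefore join the coupons by forward strands coloured by the trivial module, in such a way that $(l-k)/N$ of them enter each coupon with $l>k$, and $(k-l)/N$ of them leave each coupon with $k>l$. This does not change the skein. The trivial module is a summand of $V^{\ot N}$, so we may replace each new strand by $N$ parallel copies of $V$, absorbing the inclusion and projection into the coupons. Now every coupon is an endomorphism of some $V^{\ot k}$. By quantum Schur--Weyl duality it is a combination of braids, as required.

Let $B$ be the image of $\psi$. We prove that a forward diagram with $c$ crossings lies in $B$, by induction on $c$. The quadratic relation reads
\begin{equation}\label{homfly}
\sigma=\kappa^{-1}\sigma^{-1}+v^{-1}(v^N-v^{-N}).
\end{equation}
Smoothing a crossing gives a forward diagram with fewer crossings. So modulo $B$, and up to a nonzero scalar, we may switch crossings freely. If the diagram has no closed component, switch crossings so that the arcs are stacked and each arc rises steadily. The result is a braid, so the diagram lies in $B$.

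In general, stack the closed components above the arcs and above one another. The skein becomes a product of a diagram without closed components and of elements $[C]$, each consisting of the identity braid and a single forward closed curve $C$ with at most $c$ crossings. It remains to show that $[C]\in B$.

The curve $C$ winds $m\geq1$ times in the $x$-direction. Translate it once around the torus in the $y$-direction. It passes through each of the $n$ strands exactly $m$ times, and all these crossing changes have the same sign. At each one, the smoothing in \eqref{homfly} joins $C$ to a short arc. This gives a forward diagram with at most $c$ crossings and no closed component, which lies in $B$. Hence $(1-\kappa^{\pm mn})[C]\in B$. Since $\kappa$ is not a root of unity, $[C]\in B$.
\end{proof}

To keep track of the $\ZZ^2$-grading, define
$$\hS_{n,N}=\bigoplus_{\alpha\in\ZZ^2}\cS_{n,N}^{\,\alpha\bmod N},$$
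where superscripts denote graded components. The copies of $1$ in degrees $N\ZZ^2$ span a central subalgebra $\CC[N\ZZ^2]$, and $\cS_{n,N}$ is the quotient in which these copies are set equal to $1$. The map $\psi$ lifts to a graded homomorphism $\widehat\psi:\cH_{n,N}\to\hS_{n,N}$.

\begin{corollary}\label{compare}
Suppose that $n,N\geq1$ and $\cS_{n,N}\neq0$. Then:
\begin{enumerate}
\item $\widehat\psi$ induces an isomorphism $\bH_{n,N}\cong\hS_{n,N}$, and the twist of this algebra is simple;
\item the kernel of $\psi$ has the generators listed in Theorem \ref{mainA};
\item evaluation at $V^{\ot n}$ is an equivalence $\cM_n\simeq\cS_{n,N}\md$.
\end{enumerate}
\end{corollary}
\begin{proof}
The kernel of $\widehat\psi$ is a proper homogeneous ideal, so it is also an ideal of $\HH$. It contains the $f_k(Y)$ with $k>N$ by Proposition \ref{loopformula}, and it contains $e^-_{N+1}$ if $n>N$. By Theorem \ref{simplethm} it is maximal in $\HH$, and it is generated by either of these two sets. Thus $\bH_{n,N}$ embeds in $\hS_{n,N}$, and has no homogeneous ideals other than zero and itself.

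The elements $f_N(X)$ and $f_N(Y)$ map to copies of $1$ whose degrees form a basis of $N\ZZ^2$. They are therefore nonzero, homogeneous and central in $\bH_{n,N}$, and so they are invertible there. Hence the image of $\widehat\psi$ contains $\CC[N\ZZ^2]$. With Proposition \ref{onto}, this proves (1) and (2).

For $m=n+kN$, the object $V^{\ot n}$ is the image of a nonzero idempotent of degree zero on $V^{\ot m}$. In particular $\cS_{m,N}\neq0$. By (1), this idempotent generates the unit ideal, so $V^{\ot m}$ is a summand in $\cC$ of a sum of copies of $V^{\ot n}$. Every object of $\cC_n$ is a summand of a sum of such objects $V^{\ot m}$. Now (3) follows from Theorem \ref{skein} and Morita theory.
\end{proof}

\section{The shift isomorphism}\label{shift}

Write $e^\pm=e_n^\pm$. For $p$ equal to $1$ or not a root of unity, let $S(p)=e^+\HH_n(q,p)e^+$. By \eqref{DL}, $e^+$ is a constant multiple of
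\begin{equation}\label{symm}
\sum_{u\in S_n}u\prod_{i<j}\frac{Y_i-pY_j}{Y_i-Y_j}.
\end{equation}
So $S(p)$ acts on symmetric rational functions, by $S_n$-invariant difference operators in $\CC(Y)\rtimes\ZZ^n$. For $0\leq k\leq n$ and $g\in\Gamma^{S_k\times S_{n-k}}$, put
$$M_k^p(g)=\sum_{|I|=k}g_I\prod_{i\in I,\ j\notin I}\frac{Y_i-pY_j}{Y_i-Y_j}\ \prod_{i\in I}\tau_i,$$
where $g_I$ is $g$ with its first $k$ variables replaced by those in $I$. The next lemma is the familiar generation by minuscule operators; compare \cite{BFN}.

\begin{lemma}\label{minuscule}
The algebra $S(p)$ acts faithfully. It is generated by the $M_k^p(g)$ and $(\tau_1\cdots\tau_n)^{-1}$.
\end{lemma}
\begin{proof}
For $\lambda_1\geq\dots\geq\lambda_n$, let $S_\lambda$ be the stabilizer of $\lambda$, and let $w_\lambda\in\tau^\lambda S_n$ be the shortest element of $S_n\tau^\lambda S_n$. The elements
$$h_\lambda(g)=e^+gT_{w_\lambda}e^+,\qquad g\in\Gamma,$$
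span $S(p)$. For $s_i\in S_\lambda$ we have $T_iT_{w_\lambda}=T_{w_\lambda}T_{i'}$ with $1\leq i'<n$. So the symmetrizer for $S_\lambda$ may be inserted to the right of $g$, and it suffices to take $g\in\Gamma^{S_\lambda}$.

By \eqref{DL}, the operator $h_\lambda(g)$ involves only those $\tau^\mu$ for which $\mu$ is conjugate to a dominant weight $\leq\lambda$. Its coefficient of $\tau^\lambda$ is a nonzero constant times $gC_\lambda$, where
$$C_\lambda=\prod_{i<j}\ \prod_{r=0}^{\lambda_i-\lambda_j-1}\frac{q^rY_i-pY_j}{q^rY_i-Y_j}.$$
Here the factors with $r\geq1$ come from the leading term of $T_{w_\lambda}$, and those with $r=0$ come from \eqref{symm}. This proves faithfulness. It also shows that $h_{\omega_k}(g)$ is proportional to $M_k^p(g)$, where $\omega_k=(1^k,0^{n-k})$.

After multiplying by a power of $\tau_1\cdots\tau_n$, we may assume $\lambda=\omega_{k_1}+\dots+\omega_{k_s}$ with $k_1\geq\dots\geq k_s$. Let $g_0\in\Gamma^{S_n}$, and let $g_i$ be a homogeneous symmetric Laurent polynomial in $Y_1,\dots,Y_{k_i}$. Since $C_{\mu+\nu}=C_\mu\,\tau^\mu(C_\nu)$ for dominant $\mu$ and $\nu$, the product $M^p_0(g_0)M^p_{k_1}(g_1)\cdots M^p_{k_s}(g_s)$ has leading coefficient $g_0g_1\cdots g_sC_\lambda$, up to a power of $q$. Such products $g_0\cdots g_s$ span $\Gamma^{S_\lambda}$. Induction on the dominance order finishes the proof.
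\end{proof}

\begin{prop}\label{shiftiso}
There is a graded isomorphism $e^-\HH_n(q,t)e^-\cong e^+\HH_n(q,t/q)e^+$ which sends $ge^-$ to $ge^+$ for all $g\in\Gamma^{S_n}$.
\end{prop}
\begin{proof}
There is an isomorphism $\HH_n(q,t)\to\HH_n(q,t^{-1})$ which fixes $\pi$ and the $Y_i$, and sends $T_i$ to $-tT_i$. It identifies the left side with $S(p)$, where $p=t^{-1}$.

Put $p'=t/q$, so that $qpp'=1$, and let $r(u)=(u-p')/(u-p)$. Then $r(u)\,r(1/(qu))=p'/p$. It follows that the operators $\prod_{j\neq i}r(Y_i/Y_j)\,\tau_i$ commute. Sending $\tau_i$ to this operator, and fixing $\CC(Y)$, defines an automorphism of $\CC(Y)\rtimes\ZZ^n$. It takes $M_k^p(g)$ to $(p'/p)^{k(k-1)/2}M_k^{p'}(g)$, and it preserves degrees. By Lemma \ref{minuscule}, it maps $S(p)$ onto $S(p')$.
\end{proof}

\section{The Euclidean algorithm}\label{euclid}

Write $A\sim A'$ if two graded algebras are connected by a chain of graded isomorphisms and of passages between an algebra $E$ and a corner $eEe$, where $e$ is an idempotent of degree zero with $EeE=E$. Such a chain is a Morita equivalence. It identifies the graded centres, and the graded spaces $HH_0$. It also passes to quotients by ideals generated by corresponding central elements.

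We will use the standard fact that $\HH_n(q,1)$ and $\cD_d\rtimes S_d$ are simple. Each is the smash product of a simple quantum torus with a finite group of outer automorphisms \cite{Mont}.

\subsection{The two steps}

\begin{prop}\label{stepone}
If $n>N\geq1$ and $\cS_{n,N}\neq0$, then $\cS_{n-N,N}\neq0$ and $\bH_{n,N}\sim\bH_{n-N,N}$.
\end{prop}
\begin{proof}
The idempotent $e_N^-$ projects $V^{\ot N}$ onto the trivial module, so $e_N^-\hS_{n,N}e_N^-\cong\hS_{n-N,N}$. It is nonzero in $\bH_{n,N}$ by Theorem \ref{simplethm}. Now apply Corollary \ref{compare}(1) to both $n$ and $n-N$.
\end{proof}

\begin{prop}\label{steptwo}
If $n\leq N$, and $\bH_{n,N}$ and $\bH_{n,N-n}$ are nonzero, then $\bH_{n,N}\sim\bH_{n,N-n}$.
\end{prop}
\begin{proof}
The twists of the two algebras are quotients $\HH/J$ and $\HH'/J'$, where $\HH'=\HH_n(q,t/q)$. Both are simple, and $e^-\notin J$, $e^+\notin J'$, by Theorem \ref{simplethm} or by the simplicity of $\HH_n(q,1)$. Identify $e^-\HH e^-$ with $S=e^+\HH'e^+$ by Proposition \ref{shiftiso}. It suffices to show that the maximal ideals $e^-Je^-$ and $e^+J'e^+$ of $S$ coincide. If $N=n$, this holds because $S$ is simple.

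Let $N>n$. The pairs $(n,N)$ and $(n,N-n)$ have the same $d$ and $\xi$, hence the same $K$ and $y^0$. Let $\cL$ and $\cL'$ be the modules of Theorem \ref{simplethm}. Our two ideals are the annihilators of the simple $S\ot K$-modules $e^-\cL$ and $e^+\cL'$, so we show that these modules are isomorphic.

Let $\chi$ be the character of $\Gamma^{S_n}$ given by $y^0$. Apply Theorem \ref{kato} to the $\dot H_n$-submodules generated by the vectors of weight $y^0$. It shows that $e^-\cL$ and $e^+\cL'$ each contain an eigenvector for $\chi$. So both are quotients of $e^+Q$, where
$$Q=\HH'e^+\ot_{\Gamma^{S_n}}K_\chi .$$
The module $Q$ is induced from the $\dot H_n$-module $Q_0=\dot H_ne^+\ot_{\Gamma^{S_n}}K_\chi$. Its weights are therefore the $wy^0$, $w\in\hW$, each occurring once. Those which restrict to $\chi$ are the ones with $w\in S_n$, and they span $Q_0$. Since $e^+\dot H_ne^+=\Gamma^{S_n}e^+$, the generalized $\chi$-eigenspace of $e^+Q$ is one-dimensional. It generates $e^+Q$, so $e^+Q$ has only one simple quotient.
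\end{proof}

The end point of the algorithm is described by the following lemma.

\begin{lemma}\label{endpoint}
Suppose that $\cS_{n,N}\neq0$ and $\bH_{n,N}\sim\cH_{d,0}$. Then $\cS_{n,N}$ is Morita equivalent to a product of $a^2$ copies of $\cD_d\rtimes S_d$. If $a=1$, then $\cS_{n,N}\sim\cD_N\rtimes S_N$ as $(\ZZ/N)^2$-graded algebras.
\end{lemma}
\begin{proof}
The twist of $\cH_{d,0}$ is $\HH_d(\kappa^d,1)=\Gamma\rtimes\hW$. Undoing the twist, we see that $\cH_{d,0}$ has the presentation of $\cD_d\rtimes S_d$ without the relations $\prod\tau_i=\prod Y_i=1$. Its centre is the Laurent polynomial ring in $\tilde\tau=\prod\tau_i$ and $\tilde Y=\prod Y_i$, which have degrees $(d,0)$ and $(0,d)$.

The central subalgebra $\CC[N\ZZ^2]\subset\hS_{n,N}\cong\bH_{n,N}$ therefore corresponds to $\CC[\tilde\tau^{\pm a},\tilde Y^{\pm a}]$. So $\cS_{n,N}$ is Morita equivalent to $\cH_{d,0}/(\tilde\tau^a-c,\ \tilde Y^a-c')$ for some $c,c'\in\CC^\times$. This is the product of the $a^2$ quotients in which $\tilde\tau$ and $\tilde Y$ are specialized to $a$th roots of $c$ and $c'$. Rescaling the generators identifies each factor with $\cD_d\rtimes S_d$, and preserves the grading.
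\end{proof}

\subsection{Nonvanishing}
It remains to show that no block is zero. As in \cite{GJV2}, we use the skein module of the three-torus.

\begin{prop}\label{nonzero}
For all $n,N\geq1$, we have $\cS_{n,N}\neq0$.
\end{prop}
\begin{proof}
Embedding $T^2\times[0,1]$ in $S^3$ and evaluating links shows that $\cS_{0,N}\neq0$. This algebra is a corner of $\cS_{N,N}$, so $\cS_{N,N}\neq0$. Proposition \ref{steptwo} and Lemma \ref{endpoint} give $\cS_{N,N}\sim\cD_N\rtimes S_N$. By the proof of Corollary \ref{compare}(3), $V^{\ot N}$ generates $\cC_0$. Hence
$$HH_0(\cC_0)\cong HH_0(\cD_N\rtimes S_N)$$
as $(\ZZ/N)^2$-graded spaces.

We claim that this space is nonzero in degree $(n,0)$. The algebra $\cD_N\rtimes S_N$ is a twisted group algebra of $(P\oplus P)\rtimes S_N$, where $P=\ZZ^N/\ZZ(1,\dots,1)$. Let $c$ be an $N$-cycle, and put $g=\tau_1^nc$. The centralizer of $c$ in $S_N$ is generated by $c$, and $c$ fixes no nonzero vector of $P\oplus P$. So the centralizer of $g$ in the group is generated by $g$, and it commutes with $g$ in the twisted algebra as well. There is therefore a well-defined linear functional which is $1$ on each conjugate $hgh^{-1}$ of $g$ by a group element, and $0$ on the basis elements in other conjugacy classes. This functional is a trace, and $g$ has degree $(n,0)$. The claim follows.

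The skein module of $T^3=T^2\times S^1$ is $HH_0(\cC)=\bigoplus_rHH_0(\cC_r)$ \cite[Lemma 4.5]{GJS}. It is graded by $H_1(T^3;\ZZ/N)$, and $HH_0(\cC_r)$ is the part with third coordinate $r$. We have shown that it is nonzero in degree $(n,0,0)$. Cyclic permutations of the coordinates preserve orientation, so it is also nonzero in degree $(0,0,n)$.

Thus $\cC_n\neq0$, and $\cS_{m,N}\neq0$ for some $m\geq n$ with $m\equiv n$ modulo $N$. Applying Proposition \ref{stepone} repeatedly gives $\cS_{n,N}\neq0$.
\end{proof}

\subsection{Proofs of the main results}
Theorem \ref{mainA} follows from Propositions \ref{onto} and \ref{nonzero}, Corollary \ref{compare} and Theorem \ref{skein}.

By Proposition \ref{nonzero} and Corollary \ref{compare}(1), all the algebras $\bH_{n,N}$ are nonzero. So Propositions \ref{stepone} and \ref{steptwo} always apply. Replace $(n,N)$ by $(n-N,N)$ if $n>N$, and by $(n,N-n)$ if $n\leq N$. This process ends at $(d,0)$, and hence
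$$\bH_{n,N}\sim\cH_{d,0}.$$
Twisting this equivalence, and using Corollary \ref{compare}(1), gives Corollary \ref{cher}. Lemma \ref{endpoint} gives Theorem \ref{mainB}, since Morita equivalences preserve product decompositions and simplicity.

Finally, $\cS_{0,d}$ is a nonzero corner of $\cS_{d,d}$, which is simple by Theorem \ref{mainB}. So $\cS_{0,d}$ is Morita equivalent to $\cD_d\rtimes S_d$. For each $a\mid N$, there are $\varphi(a)$ residues $n$ modulo $N$ with $\gcd(n,N)=N/a$. For each of them, Theorems \ref{mainA} and \ref{mainB} identify $\cM_n$ with a sum of $a^2$ copies of $\cS_{0,N/a}\md$. This proves Corollary \ref{springer}. \qed

\end{document}
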